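\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\title{Sharp eigenvalue estimates for the Dirac operator in terms of the Ricci tensor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We bound the eigenvalues of the Dirac operator on a compact spin manifold with harmonic curvature tensor from below in terms of the Ricci tensor. The bound uses the same data as that of Friedrich and Kirchberg, is strictly stronger, needs no side condition and is attained by non-Einstein manifolds. The method also gives an estimate for arbitrary metrics, which is sharp for Berger spheres. A further estimate is attained by products of two Einstein manifolds.
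\end{abstract}

{\small {\it Subj. Class.:} Differential Geometry.}

\setcounter{section}{-1}
\section{Introduction}

Let $M^n$, $n\ge3$, be a compact, connected Riemannian spin manifold and let $R_0$ be the minimum of its scalar curvature $R$. Friedrich's inequality
\begin{equation}\tag{1}
\lambda^2\ \ge\ \frac{nR_0}{4(n-1)}
\end{equation}
for the eigenvalues of the Dirac operator $D$ is attained only in the presence of a Killing spinor, hence only by Einstein manifolds (see \cite{F}). There are refinements within a conformal class \cite{Hi}, for special holonomy \cite{Ki}, \cite{KSW} and for locally reducible manifolds \cite{AGI}, \cite{Kim1}, \cite{Al}. Friedrich and Kirchberg \cite{FK} obtained a bound involving the Ricci tensor when the curvature tensor is harmonic. It depends on $n$, $R$, the smallest Ricci eigenvalue $\kappa_0$ on $M^n$ and the minimum $|\Ric|_0$ of the length of $\Ric$. It requires
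\begin{equation}\tag{2}
\Big|\Ric-\frac Rn\Big|_0^2\ >\ \Big(\frac Rn-\kappa_0\Big)\max\Big\{\frac R{n-1},-R\Big\},
\end{equation}
and it is never attained. Kirchberg \cite{K1}, \cite{K2} treated arbitrary metrics by adding terms in $\nabla\Ric$. For harmonic curvature his Ricci bounds do not go beyond \cite{FK}. Other known estimates need more data, namely the Weyl tensor \cite{FK2}, \cite{K2} or the spectrum of a second operator of Dirac type \cite{FKim}, \cite{Kim2}.

The aim of this paper is a sharp estimate. Instead of modifying the twistor operator, we measure the length of
\[
P_X\psi\ :=\ 2\nabla_X\psi+X\cdot D\psi
\]
with respect to an arbitrary symmetric tensor $B$ (Theorem 1.2), and we optimize over $B$. For a non-Einstein manifold with harmonic curvature tensor this leads to the two inequalities (Theorem 3.1)
\[
\lambda^2\ \ge\ \rho:=\frac{|\Ric|_0^2-R\kappa_0}{R-n\kappa_0},\qquad
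\frac{4(n-1)}{n}\lambda^2\ \ge\ R+\frac{|\Ric-\frac Rn|_0^2}{\big(\sqrt{\lambda^2-\kappa_0}+\sqrt{\lambda^2-\rho}\,\big)^2}\ .
\]
Both are sharp, and we determine the limiting manifolds of the second. Condition (2) is not needed. Whenever it holds, the new bound is strictly larger than that of \cite{FK}. If $\Ric\ge0$, for instance, the dimension in (1) can be replaced by the number $m=R^2/|\Ric|_0^2\le n$, provided $m\ge 2$:
\[
\lambda^2\ \ge\ \frac{mR}{4(m-1)}\ .
\]
Equality holds on every product $S^m\times T^{n-m}$.

For arbitrary metrics we prove an estimate that gives the exact first eigenvalue of the Berger spheres up to the first appearance of harmonic spinors (Theorem 2.1). We also improve (1) whenever $\Ric-R/n$ has no zeros (Theorem 2.3). An example shows that derivatives of $\Ric$ cannot be avoided here. Finally, using an upper bound for $\Ric$ as well, we obtain an estimate attained by products of two Einstein manifolds with Einstein constants of either sign (Theorem 4.1).

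\section{The Weitzenb\"ock formula for the operator $P$}

Throughout, $(X_1,\dots,X_n)$ is a local orthonormal frame, $\nabla_k:=\nabla_{X_k}$, and $\la\,,\ra$ is the real part of the Hermitian product of the spinor bundle $S$. Vectors and $2$-forms act skew-symmetrically on $S$, and $X\wedge Y=X\cdot Y+g(X,Y)$. We write $C$ for the curvature of $S$ and use the standard identities (see \cite{BFGK})
\begin{equation}\tag{3}
\sum_kX_k\cdot C(X_k,X)=\tfrac12\Ric(X),\qquad
\sum_kX_k\cdot\nabla^2_{X_k,X}\psi=\nabla_XD\psi+\tfrac12\Ric(X)\cdot\psi\ .
\end{equation}
We regard $P\psi$ as a spinor-valued $1$-form and put $P_k:=P_{X_k}$. Then
\begin{equation}\tag{4}
\sum_kX_k\cdot P_k\psi=-(n-2)D\psi,\qquad \la P_X\psi,\psi\ra=X(|\psi|^2)+\la X\cdot D\psi,\psi\ra\ .
\end{equation}
A symmetric tensor field $B$ defines a second spinor-valued $1$-form, $(B\psi)(X):=B(X)\cdot\psi$, as well as the endomorphisms
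\[
\Omega_X:=\sum_kX_k\wedge(\nabla_kB)(X),\qquad
\Gamma_X:=\sum_kX_k\cdot(\nabla_kB)(X)=\Omega_X-(\dv B)(X)
\]
of $S$. The $2$-forms $\Omega_X$ vanish if $B$ is a Codazzi tensor, i.e., if $(\nabla_XB)(Y)=(\nabla_YB)(X)$. In that case $\dv B=d\tr B$. Since $\sum X_k\cdot\Gamma_k=\grad\tr B-2\dv B$ is a vector for every $B$, we have
\begin{equation}\tag{5}
\sum_k\la X_k\cdot\psi,\Gamma_k\psi\ra=\sum_k\la X_k\cdot\psi,\Omega_k\psi\ra=0\ .
\end{equation}
Let $(\tilde D\Phi)(X):=\sum X_k\cdot(\nabla_k\Phi)(X)$ be the Dirac operator on spinor-valued $1$-forms. It is formally selfadjoint. Applying it to $B\psi$ is a device familiar from the deformation theory of parallel and Killing spinors \cite{Wa}.

{\bf Lemma 1.1:} {\it Every spinor field $\psi$ satisfies}
\[
(\tilde DP\psi)(X)=\Ric(X)\cdot\psi-X\cdot D^2\psi,\qquad
(\tilde D(B\psi))(X)=\Gamma_X\psi-P_{B(X)}\psi\ .
\]

{\bf Proof:} The Clifford relations give $\sum X_k\cdot Y\cdot\nabla_k\varphi=-Y\cdot D\varphi-2\nabla_Y\varphi$. With $Y=B(X)$ and $\varphi=\psi$ this is the second formula. With $Y=X$ and $\varphi=D\psi$, together with (3), it is the first. \hfill$\Box$

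{\bf Theorem 1.2:} {\it Let $M^n$ be compact and $D\psi=\lambda\psi$. For every symmetric tensor field $B$ we have}
\begin{align}
\int\sum_k\la P_{B(X_k)}\psi-\Gamma_k\psi,P_k\psi\ra&=\int\big(\lambda^2\tr B-\la B,\Ric\ra\big)|\psi|^2,\tag{6}\\
\int\sum_k\la P_{B(X_k)}\psi-\Omega_k\psi,P_k\psi\ra&=\int\big(\lambda^2\tr B-\la B,\Ric\ra+\dv\dv B\big)|\psi|^2.\tag{7}
\end{align}

{\bf Proof:} Inserting Lemma 1.1 into $\int\la\tilde DP\psi,B\psi\ra=\int\la P\psi,\tilde D(B\psi)\ra$ gives (6). For an eigenspinor, (4) reads $\la P_X\psi,\psi\ra=X(|\psi|^2)$, so (7) follows by a partial integration. \hfill$\Box$

For $B=1$ this is the integrated Schr\"odinger-Lichnerowicz formula. For $B=\Ric$ and constant $R$ it is equivalent to the integrated form of Lemma 1.4 in \cite{FK}.

\section{A mini-max principle on arbitrary spin manifolds}

In this section the metric of the compact manifold $M^n$ is arbitrary. For a positive definite $B$ we introduce the endomorphisms
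\[
\Theta:=\sum_kB^{-1}(X_k)\cdot\Omega_k,\qquad
\mathcal E:=-\sum_k\Omega_{B^{-1}(X_k)}\cdot\Omega_k,\qquad
Z:=(n-2)\lambda+\tfrac12\Theta,
\]
\[
H_B(\lambda):=\lambda^2\tr B-\la B,\Ric\ra+\dv\dv B+\frac14\mathcal E-\frac{Z^*Z}{\tr B^{-1}}\ .
\]

{\bf Theorem 2.1:} {\it If $D\psi=\lambda\psi$, then $\int\la H_B(\lambda)\psi,\psi\ra\ge0$ for every positive definite $B$. In particular, $\lambda$ is not an eigenvalue if $H_B(\lambda)$ is negative definite everywhere for some $B$.}

{\bf Proof:} At a given point let $B(X_k)=b_kX_k$ and put $\varphi_k:=P_k\psi-\Omega_k\psi/(2b_k)$. The integrand on the left of (7) equals $\sum b_k|\varphi_k|^2-\frac14\la\mathcal E\psi,\psi\ra$. By (4) we have $\sum X_k\cdot\varphi_k=-Z\psi$. Hence $|Z\psi|^2\le\tr B^{-1}\sum b_k|\varphi_k|^2$ by the Cauchy-Schwarz inequality. \hfill$\Box$

The proof computes the exact minimum of the integrand over all values of $\nabla\psi$ compatible with $D\psi=\lambda\psi$. For constant $R$, the basic inequalities of \cite{FK} and \cite{K1} arise from tensors of the form $B=1+2t(\Ric-\kappa_0)$ by discarding a non-negative term before the square is completed.

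{\bf Corollary 2.2:} {\it If $B$ is a positive definite Codazzi tensor, then}
\[
\lambda^2\ \ge\ \min_{M^n}\ \frac{\la B,\Ric\ra-\dv\grad\tr B}{\tr B-(n-2)^2/\tr B^{-1}}\ .
\]

The denominator is positive because $\tr B\cdot\tr B^{-1}\ge n^2$. The choice $B=1$ gives (1). If the Weyl tensor is harmonic and $n\ge4$, one may take $B=\Ric-\frac{R}{2(n-1)}+c$ with any sufficiently large constant $c$.

We now give an explicit estimate for arbitrary metrics. Put $E:=\Ric-R/n$ and let $-\eta$ be its smallest eigenvalue on $M^n$. Let $\gamma^2$ be the largest eigenvalue on $M^n$ of $\sum\Gamma_k^*\Gamma_k$, formed with $B=E$.

{\bf Theorem 2.3:} {\it For every eigenvalue $\lambda$, the number $\tau:=\big(\frac{n-1}n\lambda^2-\frac{R_0}4\big)^{1/2}$ satisfies}
\begin{equation}\tag{8}
4\eta\tau^2+4\,\frac{n-2}n\,|\lambda|\,|E|_0\,\tau+2\gamma\tau\ \ge\ |E|_0^2\ .
\end{equation}

{\bf Proof:} Let $\int|\psi|^2=1$ and $e^2:=\int|E|^2|\psi|^2$. The twistor operator $\mathcal D_X\psi=\nabla_X\psi+\frac1nX\cdot D\psi$ satisfies $\int|\mathcal D\psi|^2\le\tau^2$, and $P_X\psi=2\mathcal D_X\psi+\frac{n-2}n\lambda X\cdot\psi$. Since $\tr E=0$, the formulas (5) and (6) yield
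\[
e^2=\int\sum_k\Big\la-4\mathcal D_{E(X_k)}\psi-4\,\tfrac{n-2}n\lambda E(X_k)\cdot\psi+2\Gamma_k\psi,\ \mathcal D_k\psi\Big\ra .
\]
Thus $e^2\le4\eta\tau^2+4\frac{n-2}n|\lambda|e\tau+2\gamma\tau$. All coefficients are non-negative, so the inequality persists when $e$ is replaced by $|E|_0\le e$. \hfill$\Box$

Inequality (1) says only that $\tau^2\ge0$. Hence (8) improves it as soon as $|E|_0>0$, whereas \cite{K1} and \cite{K2} need a condition of type (2). For $\lambda=0$ and constant $R$ we recover the vanishing theorem of \cite{K1}.

The next two examples are left-invariant metrics on unimodular Lie groups of dimension three. In a Milnor frame \cite{Mi} we have $\nabla_iX_j=\mu_i\,X_i\times X_j$ and $\Ric=\mathrm{diag}(2\mu_2\mu_3,2\mu_1\mu_3,2\mu_1\mu_2)$. We choose the spin representation with $X_1\cdot X_2\cdot X_3=1$. A constant tensor $B=\mathrm{diag}(b_1,b_2,b_3)$ is divergence-free, and
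\[
\Omega_k=c_kX_k,\qquad c_1=\mu_2(b_1-b_3)+\mu_3(b_1-b_2)\quad\text{(cyclically)}.
\]
For positive $b_k$ this gives $\Theta=-\sum c_k/b_k$ and $\mathcal E=\sum c_k^2/b_k$.

{\bf Example 1:} The Berger sphere with Hopf fibres of length $2\pi t$ has $(\mu_1,\mu_2,\mu_3)=(t,t,\frac2t-t)$ and $R=8-2t^2$. Take $B=\mathrm{diag}(1,1,t)$, a linear combination of $1$ and $\Ric$. Then $\Theta=2(t-1)^2$, $\mathcal E=2t(t+2)(t-1)^2$ and
\[
H_B(\lambda)=\frac{2(t+1)^2}{2t+1}\Big(\lambda+2-\frac t2\Big)\Big(\lambda-2+\frac t2-\frac{t(t-1)^2}{(t+1)^2}\Big).
\]
Theorem 2.1 gives $|\lambda|\ge2-t/2$ for $0<t\le4$. Hitchin's computation of the spectrum \cite{Hit} shows that this value is attained (see also \cite{KS}). So the estimate is sharp on the whole interval, including the range $t>2$ of negative scalar curvature. \hfill$\Box$

{\bf Example 2:} Let $(\mu_1,\mu_2,\mu_3)=(\mu,-\mu,\frac1{2\mu})$ with small $\mu>0$. The group is $\mathbb R^2\rtimes\mathbb R$, where $\mathbb R$ acts with angular frequency $\omega=(\mu_3^2-\mu^2)^{1/2}$. Its quotient by $\mathbb Z^2\times\frac{4\pi}\omega\mathbb Z$ is a torus with
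\[
\Ric=\mathrm{diag}(-1,1,-2\mu^2).
\]
In the spin structure defined by the frame, $D=\sum X_k\cdot\partial_{X_k}+\mu_3/2$. Let $z$ be the coordinate on $\mathbb R$ and $X_3\cdot\psi_0=i\psi_0$. Then $e^{i\omega z/2}\psi_0$ is an eigenspinor with eigenvalue $\lambda=(\mu_3-\omega)/2=O(\mu^3)$.

As $\mu\to0$, we have $\lambda\to0$, while the bound of \cite{FK} has a positive limit and $\rho\to2/3$. Thus neither estimate extends to arbitrary metrics without derivatives of $\Ric$. Moreover, $\gamma^2\sim2/\mu^2$ and $\tau^2\sim\mu^2/2$, so $2\gamma\tau\to2=\lim|E|^2$. The other terms on the left of (8) tend to zero. The coefficient $2$ in (8) is therefore optimal. \hfill$\Box$

\section{A sharp estimate of the eigenvalues}

From now on the curvature tensor is harmonic. Equivalently, $\Ric$ is a Codazzi tensor, and then $R$ is constant (see Chapter 16 in \cite{Be}). Fix a number $\kappa\le\kappa_0$ with $\kappa<R/n$. Unless $M^n$ is Einstein, $\kappa=\kappa_0$ is admissible. We use the abbreviations
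\[
T:=R-n\kappa,\qquad m:=\frac{T^2}{|\Ric-\kappa|_0^2},\qquad k:=n-m,\qquad
\rho:=\kappa+\frac Tm=\frac{|\Ric|_0^2-R\kappa}{R-n\kappa}\ .
\]
Then $1\le m\le n$ and
\begin{equation}\tag{9}
m\rho+k\kappa=R,\qquad m\rho^2+k\kappa^2=|\Ric|_0^2,\qquad mk(\rho-\kappa)^2=n\Big|\Ric-\frac Rn\Big|_0^2\ .
\end{equation}

{\bf Theorem 3.1:} {\it Let $M^n$ be a compact, connected Riemannian spin manifold with harmonic curvature tensor. Every eigenvalue $\lambda$ of the Dirac operator satisfies $\lambda^2\ge\rho$ and}
\begin{equation}\tag{10}
m\sqrt{\lambda^2-\rho}+(n-m)\sqrt{\lambda^2-\kappa}\ \ge\ (n-2)|\lambda|\ ,
\end{equation}
{\it or, equivalently,}
\begin{equation}\tag{11}
\lambda^2\ \ge\ \frac{nR}{4(n-1)}+\frac n{4(n-1)}\cdot\frac{|\Ric-\frac Rn|_0^2}{\big(\sqrt{\lambda^2-\kappa}+\sqrt{\lambda^2-\rho}\,\big)^2}\ .
\end{equation}
{\it If $M^n$ is not Einstein, equality holds in {\rm(10)} if and only if $\kappa=0$, $\lambda\ne0$, and there are a parallel orthogonal projection $\pi$ of $TM^n$ of rank $m\ge2$ and a spinor field $\psi\ne0$ with}
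\begin{equation}\tag{12}
\nabla_X\psi=-\frac\lambda m\,\pi(X)\cdot\psi\ .
\end{equation}

{\bf Proof:} Let $D\psi=\lambda\psi$ and $\int|\psi|^2=1$. The tensor $B_0:=\Ric-\kappa$ is a non-negative Codazzi tensor with constant trace $T$. Put $q:=\int|B_0|^2|\psi|^2$, so that $q\ge T(\rho-\kappa)$. Theorem 1.2 for $B=1$ and $B=B_0$ gives
\begin{equation}\tag{13}
\int|P\psi|^2=n(\lambda^2-\kappa)-T,\qquad
\int\sum_j\la P_{B_0(X_j)}\psi,P_j\psi\ra=T(\lambda^2-\kappa)-q\ .
\end{equation}
The second integral is non-negative, and $\lambda^2\ge\rho$ follows. We may therefore define
\[
a:=\sqrt{\lambda^2-\kappa}>0,\qquad r:=\sqrt{\lambda^2-\rho},\qquad \bar r:=\sqrt{a^2-q/T}\le r,
\]
\[
\beta:=\bar r(a+\bar r),\qquad \Phi:=na-\frac T{a+\bar r}\ .
\]
Let $b_j$ run through the non-zero eigenvalues of $B_0$. The Cauchy-Schwarz inequality gives
\begin{equation}\tag{14}
\int\sum_j\frac{b_j}{b_j+\beta}\,|\psi|^2\ \ge\ \frac{T^2}{q+\beta T}=\frac T{a(a+\bar r)}\ .
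\end{equation}
The left-hand side is at most $n$, so $\Phi\ge0$.

Suppose first that $\bar r>0$, and let $B:=B_0+\beta$. By (13) and (14),
\[
\int\sum_j\la P_{B(X_j)}\psi,P_j\psi\ra=T\bar r^2+\beta(na^2-T)=\beta a\Phi,\qquad
\int\tr B^{-1}|\psi|^2\le\frac\Phi{\beta a}\ .
\]
Since $(n-2)\lambda=\int\sum\la P_j\psi,X_j\cdot\psi\ra$ by (4), a second application of the Cauchy-Schwarz inequality yields
\begin{equation}\tag{15}
(n-2)^2\lambda^2\ \le\ \Phi^2\ .
\end{equation}
If $\bar r=0$, then (13) shows that $P_X\psi=0$ for $X$ in the image of $B_0$. In this case $\int|P\psi|^2=a\Phi$, and (14) says that $\int\dim\ker B_0\,|\psi|^2\le\Phi/a$. Again (15) follows.

Now $\bar r\le r$ and $T=m(a^2-r^2)$ imply
\[
\Phi\ \le\ na-\frac T{a+r}=mr+ka\ ,
\]
which proves (10). Its equivalence with (11) follows from (9) and
\begin{equation}\tag{16}
(mr+ka)^2=n(n\lambda^2-R)-mk(a-r)^2,\qquad a-r=\frac{\rho-\kappa}{a+r}\ .
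\end{equation}

We turn to the limiting case. Equality in (10) forces $\bar r=r$ and equality in (14) and (15). By unique continuation, $\psi\ne0$ on a dense set. So equality in (14) means that all non-zero eigenvalues of $B_0$ are equal to the constant $q/T=\rho-\kappa$. Thus $\pi:=B_0/(\rho-\kappa)$ is an orthogonal projection of rank $m$, and $m<n$ as $M^n$ is not Einstein.

Differentiating $\pi^2=\pi$ shows that $g((\nabla_X\pi)Y,Z)=0$ if $Y$ and $Z$ lie in the same eigenspace. This expression is totally symmetric, and among three eigenvectors two always lie in the same eigenspace. Hence $\pi$ is parallel.

Equality in (15) means that $P_X\psi$ is a constant real multiple of $B^{-1}(X)\cdot\psi$ if $r>0$, and of $(X-\pi X)\cdot\psi$ if $r=0$. In both cases there are real constants $x,y$ with
\[
\nabla_X\psi=-\big(x\,\pi X+y\,(X-\pi X)\big)\cdot\psi\ .
\]
For $X\in\mathrm{im}\,\pi$ and $Y\in\ker\pi$ we obtain $0=C(X,Y)\psi=2xy\,Y\cdot X\cdot\psi$, so $xy=0$. Moreover, (3) gives $\rho=4(m-1)x^2$ and $\kappa=4(k-1)y^2$. Since $\rho>\kappa\ge0$, we conclude that $m\ge2$, $x\ne0$, $y=0$ and $\kappa=0$. This is (12).

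Conversely, (12) and (3) imply $D\psi=\lambda\psi$ and $\Ric=4(m-1)m^{-2}\lambda^2\,\pi$. Then $mr=(m-2)|\lambda|$ and $a=|\lambda|$, and (10) is an equality. \hfill$\Box$

By de Rham's theorem, the universal covering of a non-Einstein limiting manifold is the product of a compact manifold with a real Killing spinor and a manifold with a parallel spinor. Products of this kind also occur as limiting manifolds in \cite{Al}.

For $\rho>0$, let $\Lambda$ be the smallest value of $\lambda^2\ge\rho$ that satisfies (10). Theorem 3.1 then states that $\lambda^2\ge\Lambda$. Either $\Lambda=\rho$, or (10) is an equality at $\lambda^2=\Lambda$.

{\bf Proposition 3.2:} {\it Let $\kappa=\kappa_0$. If {\rm(2)} holds, then $\Lambda$ is strictly larger than the bound in Theorem 3.1 of \cite{FK}.}

{\bf Proof:} Condition (2) implies $\rho>0$ and $k>0$. The bound of \cite{FK} is the positive solution $L$ of $G(L,s_0L)=0$ for a certain $s_0>0$, where
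\[
G(L,t):=L\Big(\frac{n-1}nL-\frac R4\Big)+\frac{2tT}n\Big(L-\frac R4\Big)+\Big(t^2-\frac t2\Big)\Big|\Ric-\frac Rn\Big|_0^2\ .
\]
The function $G(L,s_0L)/L$ is affine and increasing in $L$. It therefore suffices to show that $G(\Lambda,t)>0$ for all $t>0$.

Put $l:=\sqrt\Lambda$, form $a$ and $r$ with $\lambda=l$, and let
\[
x:=\frac{l-r}2>0,\qquad y:=\frac{l-mx}k,\qquad \sigma:=ly-y^2-\frac\kappa4=\frac{a^2-(l-2y)^2}4\ .
\]
Either $r=0$ or (10) is an equality, so $k(l-2y)=(n-2)l-mr$ lies in $[0,ka]$. Hence $\sigma\ge0$. Using (9), $mx+ky=l$ and $lx-x^2=\rho/4$, we find
\begin{align*}
G(\Lambda,t)={}&m\Big(l\big(x-\tfrac ln\big)-t\big(\rho-\tfrac Rn\big)\Big)^2+k\Big(l\big(y-\tfrac ln\big)-t\big(\kappa-\tfrac Rn\big)\Big)^2\\
&+k\sigma l^2+2tTx^2\ >\ 0\ .\tag*{$\Box$}
\end{align*}

For $\kappa=0$, inequality (10) reads $m\sqrt{\lambda^2-R/m}\ge(m-2)|\lambda|$. This gives

{\bf Corollary 3.3:} {\it Suppose that the curvature tensor is harmonic, $\Ric\ge0$ and $R>0$. With $m=R^2/|\Ric|_0^2$ we have}
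\[
\lambda^2\ge\frac{mR}{4(m-1)}\quad\text{\it if }m\ge2,\qquad\qquad \lambda^2\ge\frac Rm\quad\text{\it if }m\le2\ .
\]

{\bf Corollary 3.4:} {\it Suppose that the curvature tensor is harmonic, $R=0$ and $|\Ric|_0>0$. With $\zeta:=\min\big\{\sqrt{\frac{n-1}n}\,\frac{|\Ric|_0}{|\kappa_0|},\frac{n-2}2\big\}$ we have}
\[
\lambda^2\ \ge\ \frac n{n-1-\zeta}\cdot\frac{|\Ric|_0^2}{4|\kappa_0|(1+\zeta)}\ .
\]

{\bf Proof:} If $\zeta=\frac{n-2}2$, the right-hand side equals $\rho$. Otherwise $k/m=\zeta^2/(n-1)$, and (10) fails at $\lambda^2=\rho$. So (10) is an equality at $\lambda^2=\Lambda$, and (16) gives
\[
a-r=\frac{2(n-1)\sqrt\Lambda}{m\zeta},\qquad
n(a+r)=2(n-2)\sqrt\Lambda+(m-k)(a-r)=\frac{2\sqrt\Lambda\,(1+\zeta)(n-1-\zeta)}\zeta\ .
\]
Now solve $a^2-r^2=n|\kappa_0|/m$ for $\Lambda$. \hfill$\Box$

For $\zeta<\frac{n-2}2$, the second factor is exactly the bound in Theorem 2.2 of \cite{FK}.

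{\bf Example 3:} Consider $S^m\times T^{n-m}$, $2\le m<n$, with the unit sphere and the trivial spin structure on the flat torus. Corollary 3.3 gives the exact value $\lambda^2\ge m^2/4$. On $S^2\times T^2$ this is $1$, while \cite{FK} gives $1/\sqrt2$. On $S^{n-1}\times S^1$ condition (2) fails, and \cite{FK} does not improve (1). \hfill$\Box$

{\bf Example 4:} Let $N$ be a compact Einstein spin manifold of non-positive scalar curvature. On $S^2(r)\times N$ we have $m=2$ and $\rho=r^{-2}$. The estimate $\lambda^2\ge\rho$ is an equality whenever $N$ carries a harmonic spinor. For a hyperbolic surface $N$, the bound of \cite{FK} is $\frac12\big(\sqrt{1+2r^{-4}}-1\big)$. \hfill$\Box$

\section{An estimate attained by products}

Theorem 3.1 is not attained by a product of two spheres. To reach such manifolds we use two-sided bounds $\kappa_-\le\Ric\le\kappa_+$, with constants $\kappa_-<\kappa_+$, and put
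\[
m_+:=\frac{R-n\kappa_-}{\kappa_+-\kappa_-},\qquad m_-:=n-m_+,\qquad
\delta:=\frac{(\kappa_++\kappa_-)R-n\kappa_+\kappa_--|\Ric|_0^2}{(\kappa_+-\kappa_-)^2}\ \ge0\ .
\]

{\bf Theorem 4.1:} {\it There is a constant $c_n$, depending only on $n$, with the following property. If $M^n$ is a compact Riemannian spin manifold with harmonic curvature tensor and $m_\pm\ge2$, then every eigenvalue of the Dirac operator satisfies}
\begin{equation}\tag{17}
\lambda^2\ \ge\ \frac{m_+^2\max\{\kappa_+,0\}}{4(m_+-1)}+\frac{m_-^2\max\{\kappa_-,0\}}{4(m_--1)}-c_n\,\delta\,\big(|\kappa_+|+|\kappa_-|\big)\ .
\end{equation}

No bound on the Weyl tensor, on $\nabla\Ric$ or on the diameter enters. For a parallel splitting of $TM^n$ one has the anticommuting partial Dirac operators used in \cite{Kim1} and \cite{Al}. We will show that they survive, up to an error of order $\delta$, for the Codazzi tensor
\[
J:=\frac{2\,\Ric-\kappa_+-\kappa_-}{\kappa_+-\kappa_-}\ .
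\]
Its eigenvalues $s_i$ lie in $[-1,1]$, and $\dv J=0$. We compute in a frame that diagonalizes $J$ at the point considered. A comma denotes a covariant derivative, and $J_{ijk}:=J_{ij,k}$ is totally symmetric.

For polynomials $F,H$ in $J$ we define $D_F:=\sum F(X_j)\cdot\nabla_j$ and
\[
\omega(X,Y):=\tfrac12(FX\wedge HY+HX\wedge FY),\qquad \sigma_j:=\sum_i(\nabla_i\omega)(X_i,X_j),
\]
\[
V:=\sum\la\omega(X_i,X_j)\cdot\nabla_j\psi,\psi\ra X_i,\qquad
W:=\sum\big(F_{ij}H_{ik,j}-F_{kj}H_{ij,i}\big)X_k\ .
\]

{\bf Lemma 4.2:} {\it Every spinor field $\psi$ satisfies}
\begin{align*}
\dv\big(V+\tfrac14|\psi|^2W\big)={}&\sum\la\nabla_{FX_j}\psi,\nabla_{HX_j}\psi\ra-\la D_F\psi,D_H\psi\ra+\sum\la\sigma_j\cdot\nabla_j\psi,\psi\ra\\
&+\tfrac14W(|\psi|^2)+\tfrac14\Big(\sum F_{ij,k}H_{ik,j}-\la\dv F,\dv H\ra+\la FH,\Ric\ra\Big)|\psi|^2.
\end{align*}

{\bf Proof:} Let $f_i,h_i$ be the eigenvalues of $F,H$, let $K_{ij}$ be the sectional curvatures of the frame, and put $\mathcal K:=\sum_{i\ne j}K_{ij}f_ih_j$. The Ricci identity gives
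\[
\dv W=\sum F_{ij,k}H_{ik,j}-\la\dv F,\dv H\ra+\la FH,\Ric\ra-\mathcal K\ .
\]
By the Clifford relations, $\dv V$ equals the first three terms on the right of the asserted formula plus
\begin{equation}\tag{$*$}
\tfrac12\sum\la\omega(X_i,X_j)\cdot C(X_i,X_j)\psi,\psi\ra\ .
\end{equation}
In the Clifford algebra, the part of degree zero contributes $\frac14\mathcal K|\psi|^2$ to $(*)$, and the part of degree two contributes nothing. The part of degree four is a multiple of
\[
\sum(f_ih_j+h_if_j)R_{ijkl}\,X_i\wedge X_j\wedge X_k\wedge X_l\ .
\]
Derdzi\'nski and Shen \cite{DS} proved that the curvature operator preserves the exterior product of any two eigenspaces of a Codazzi tensor. Hence $R_{ijkl}=0$ unless the unordered pairs $(s_i,s_j)$ and $(s_k,s_l)$ agree. For such indices, $f_ih_j+h_if_j$ is determined by the unordered quadruple $(s_i,s_j,s_k,s_l)$. The sum therefore vanishes by the first Bianchi identity. In $\dv(V+\frac14|\psi|^2W)$ the two terms containing $\mathcal K$ cancel. \hfill$\Box$

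Now let $D\psi=\lambda\psi$ and $\int|\psi|^2=1$. Put
\[
N:=1-J^2\ge0,\qquad f:=\tr N,\qquad u:=\int|\nabla J|^2|\psi|^2,\qquad \ell:=\lambda^2+|\kappa_+|+|\kappa_-|\ .
\]
Then $0\le f\le4\delta$, so $s_i^2=1+O(\delta)$. Also $\int|\nabla\psi|^2=\lambda^2-R/4=O(\ell)$. All implied constants depend only on $n$. We write $A\approx A'$ for $A-A'=O(\delta(\ell+u))$. In particular, the integral of any term of size $O(\delta)|\nabla J||\nabla\psi||\psi|$ is $\approx0$.

{\bf Lemma 4.3:} {\it We have $u\approx0$ and $\int|D_J\psi|^2\approx\lambda^2$.}

{\bf Proof:} We use $\partial_kf=-2\sum_is_iJ_{iik}$, $N_{ij,k}=-(s_i+s_j)J_{ijk}$ and $\dv N=\frac12df$. Put
\[
\theta_j:=\sum_{i,k}s_iJ_{ijk}X_i\wedge X_k,\qquad p:=\int\sum s_is_jJ_{ijk}^2|\psi|^2,\qquad q:=\int|df|^2|\psi|^2,
\]
\[
U:=\int\sum_j\la(J\grad f\wedge JX_j)\cdot\nabla_j\psi,\psi\ra\ .
\]
The Schr\"odinger-Lichnerowicz formula gives
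\begin{equation}\tag{18}
\int\la df,d|\psi|^2\ra=-2\int f\big(|\nabla\psi|^2-(\lambda^2-\tfrac R4)|\psi|^2\big)\approx0\ .
\end{equation}
For $B=N$ we have $\Omega_j=\theta_j$. So (7), (5) and (18) imply
\begin{equation}\tag{19}
\int\sum\la\theta_j\cdot\nabla_j\psi,\psi\ra\approx0\ .
\end{equation}
We apply Lemma 4.2 to three pairs $(F,H)$.

(a) For $F=H=J$ we have $\sigma_j=\theta_j$ and $W=-\frac12\grad f$. Integrating and using (18) and (19), we obtain
\begin{equation}\tag{20}
\int|D_J\psi|^2\approx\lambda^2+\tfrac14u\ .
\end{equation}
If we multiply by $f$ before integrating, the right-hand side of Lemma 4.2 becomes $\approx0$. Thus $\int\big(V(f)+\frac14|\psi|^2W(f)\big)\approx0$, which means $U\approx q/8$.

(b) For $F=J-J^3=JN$ and $H=J$ we have $F=O(\delta)$ and $W=O(\delta|\nabla J|)$. Up to terms $O(\delta|\nabla J|)$,
\[
F_{ij,k}=-(1+s_is_j)J_{ijk},\qquad \dv F=\tfrac12J\grad f,\qquad \sum_iJX_i\wedge(\nabla_iF)X_j=-\theta_j\ .
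\]
Hence $\sigma_j=\frac14J\grad f\wedge JX_j-\frac12\theta_j+O(\delta|\nabla J|)$. Integrating and using (19) gives $u+p\approx U\approx q/8$.

(c) For $F=H=N$, every term of Lemma 4.2 contains an undifferentiated factor $N$, except for the two that are quadratic in $\nabla N$. Since
\[
\sum N_{ij,k}N_{ik,j}=\sum(s_i^2+3s_is_j)J_{ijk}^2\ ,
\]
we get $u+3p\approx q/4$.

From (b) and (c) it follows that $p\approx u$ and $q\approx16u$. On the other hand, $\tr J$ is constant, so $\partial_kf=-2\sum_i(s_i-s_k)J_{iik}$. As $(s_i-s_k)^2\le2(1-s_is_k)$, this implies $0\le q\le8n(u-p)\approx0$. Consequently $u\approx0$, and (20) finishes the proof. \hfill$\Box$

{\bf Proof of Theorem 4.1:} The tensors $\Pi_\pm:=\frac12(1\pm J)$ are non-negative Codazzi tensors with
\[
\tr\Pi_\pm=m_\pm,\qquad \la\Pi_\pm,\Ric\ra=m_\pm\kappa_\pm\mp\tfrac14(\kappa_+-\kappa_-)f\ .
\]
Let $D_\pm:=D_{\Pi_\pm}$ and $x_\pm:=\int|D_\pm\psi|^2$. By Lemma 4.3,
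\[
\int\la D_+\psi,D_-\psi\ra=\frac14\Big(\lambda^2-\int|D_J\psi|^2\Big)\approx0\ .
\]
Since $D_+\psi+D_-\psi=\lambda\psi$, we get $\lambda^2\approx x_++x_-$ and $x_\pm\approx\lambda\int\la D_\pm\psi,\psi\ra$. Expanding (6) for $B=\Pi_\pm$ and applying the Cauchy-Schwarz inequality yields
\[
\lambda\int\la D_\pm\psi,\psi\ra=\int\sum\la\nabla_{\Pi_\pm X_j}\psi,\nabla_j\psi\ra+\frac14\int\la\Pi_\pm,\Ric\ra|\psi|^2
\ \ge\ \frac{x_\pm}{m_\pm}+\frac{m_\pm\kappa_\pm}4-O(\delta\ell)\ .
\]
Let $\Lambda_0$ be the sum of the first two terms on the right of (17). Because $x_\pm\ge0$ and $m_\pm\ge2$, we arrive at $\lambda^2\ge\Lambda_0-O(\delta(\ell+u))$.

There is a $\delta_n>0$ such that, for $\delta\le\delta_n$, the relation $u\approx0$ implies $u=O(\delta\ell)$. We may assume $\lambda^2\le\Lambda_0$, and then $\ell=O(|\kappa_+|+|\kappa_-|)$. This proves (17) for $\delta\le\delta_n$. For $\delta>\delta_n$, the right-hand side of (17) is negative once $c_n$ is large enough. \hfill$\Box$

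{\bf Example 5:} Let $M^n=M_+\times M_-$ be a product of compact Einstein spin manifolds of dimensions $m_\pm\ge2$ with Einstein constants $\kappa_+>\kappa_-$. Suppose that each factor carries a real Killing spinor if its Einstein constant is positive, and a harmonic spinor otherwise. Then $\delta=0$. The first eigenvalue of $D^2$ is the sum of those of the factors, so (17) is an equality.

The last term in (17) cannot be omitted. On $S^2\times T^2\times N^2$ with Gaussian curvatures $1,0,-1$ and suitable spin structures, $\lambda^2=1$ is an eigenvalue of $D^2$, whereas $\Lambda_0=9/8$. \hfill$\Box$

We have not tried to optimize $c_n$. Theorems 3.1 and 4.1 give the best possible bound at the curvature data of Examples 3, 4 and of the two-factor products in Example 5. We do not know the best bound for all values of the data, for instance for non-integral $m$ in Corollary 3.3.

\begin{thebibliography}{99}
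\bibitem{Al} B. Alexandrov, The first eigenvalue of the Dirac operator on locally reducible Riemannian manifolds, J. Geom. Phys. 57 (2007), 467--472.
\bibitem{AGI} B. Alexandrov, G. Grantcharov, S. Ivanov, An estimate for the first eigenvalue of the Dirac operator on compact Riemannian spin manifold admitting a parallel one-form, J. Geom. Phys. 28 (1998), 263--270.
\bibitem{BFGK} H. Baum, Th. Friedrich, R. Grunewald, I. Kath, Twistors and Killing spinors on Riemannian manifolds, Teubner, 1991.
\bibitem{Be} A. L. Besse, Einstein manifolds, Springer, 1987.
\bibitem{DS} A. Derdzi\'nski, C.-L. Shen, Codazzi tensor fields, curvature and Pontryagin forms, Proc. London Math. Soc. 47 (1983), 15--26.
\bibitem{F} Th. Friedrich, Der erste Eigenwert des Dirac-Operators einer kompakten Riemannschen Mannigfaltigkeit nichtnegativer Skalarkr\"ummung, Math. Nachr. 97 (1980), 117--146.
\bibitem{FKim} Th. Friedrich, E. C. Kim, Eigenvalues estimates for the Dirac operator in terms of Codazzi tensors, Bull. Korean Math. Soc. 45 (2008), 365--373.
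\bibitem{FK} Th. Friedrich, K.-D. Kirchberg, Eigenvalue estimates of the Dirac operator depending on the Ricci tensor, Math. Ann. 324 (2002), 799--816. Numbering as in arXiv:math/0104121.
\bibitem{FK2} Th. Friedrich, K.-D. Kirchberg, Eigenvalue estimates for the Dirac operator depending on the Weyl tensor, arXiv:math/0105055.
\bibitem{Hi} O. Hijazi, A conformal lower bound for the smallest eigenvalue of the Dirac operator and Killing spinors, Commun. Math. Phys. 104 (1986), 151--162.
\bibitem{Hit} N. Hitchin, Harmonic spinors, Adv. Math. 14 (1974), 1--55.
\bibitem{Kim1} E. C. Kim, Lower bounds of the Dirac eigenvalues on compact Riemannian spin manifolds with locally product structure, arXiv:math/0402427.
\bibitem{Kim2} E. C. Kim, Dirac eigenvalues estimates in terms of symmetric tensors, arXiv:0909.1417.
\bibitem{Ki} K.-D. Kirchberg, The first eigenvalue of the Dirac operator on K\"ahler manifolds, J. Geom. Phys. 7 (1990), 449--468.
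\bibitem{K1} K.-D. Kirchberg, A relation between the Ricci tensor and the spectrum of the Dirac operator, arXiv:math/0201279.
\bibitem{K2} K.-D. Kirchberg, Curvature dependent lower bounds for the first eigenvalue of the Dirac operator, arXiv:math/0310307.
\bibitem{KS} J. Kling, D. Schueth, On the Dirac spectrum of homogeneous 3-spheres, arXiv:2204.12990.
\bibitem{KSW} W. Kramer, U. Semmelmann, G. Weingart, Eigenvalue estimates for the Dirac operator on quaternionic K\"ahler manifolds, Math. Z. 230 (1999), 727--751.
\bibitem{Mi} J. Milnor, Curvatures of left invariant metrics on Lie groups, Adv. Math. 21 (1976), 293--329.
\bibitem{Wa} M. Y. Wang, Preserving parallel spinors under metric deformations, Indiana Univ. Math. J. 40 (1991), 815--844.
\end{thebibliography}

\end{document}
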